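\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsfonts,amsmath}
\usepackage{hyperref}
\title{\vspace{-2cm}The Electric Defect Measure in the Quasineutral Limit of a Viscous Plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\rl}{\rho^{\lambda}}
\newcommand{\ul}{u^{\lambda}}
\newcommand{\Fl}{F^{\lambda}}
\newcommand{\Ft}{\widetilde{F}^{\lambda}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

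\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Main}{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
We study the quasineutral limit of finite energy weak solutions of the three dimensional Navier Stokes Poisson system with ill prepared data. Donatelli and Marcati obtained a limit equation with two undetermined stresses, due to the plasma waves and to a microlocal defect measure of the electric field. For every adiabatic exponent $\gamma>3/2$ we show that the first always cancels, while the second is really present: it can set in motion a fluid which starts at rest. For data with locally periodic charge oscillations of arbitrary amplitude at the Debye scale we compute the defect measure, derive a closed limit system of viscoelastic type, and prove that all weak solutions converge, with a rate, as long as its solution is smooth. We also show that the initial velocity, plasma wave and defect measure do not determine the limit. For arbitrary data of bounded energy and $\gamma>3$ we prove that the defect stress is a function, controlled by the dissipation of an entropy which decays exponentially.
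\end{abstract}

\tableofcontents

\section{Introduction and plan of the paper}

\subsection{Introduction}
This paper concerns the limit $\la\to0$ in the Navier Stokes Poisson system on $\R^3$,
\begin{gather}
\partial_t\rl+\dive(\rl\ul)=0,\label{mass}\\
\partial_t(\rl\ul)+\dive(\rl\ul\otimes\ul)+\nabla(\rl)^\gamma
=\mu\Delta\ul+(\mu+\nu)\nabla\dive\ul+\rl\nabla V^\la,\label{mom}\\
\la^2\Delta V^\la=\rl-1.\label{poi}
\end{gather}
The unknowns are the density $\rl$ and velocity $\ul$ of the electrons and the potential $V^\la$. The parameter $\la\in(0,1]$ is the Debye length, and $\gamma>3/2$, $\mu>0$, $\mu+\nu\ge0$ are fixed. Up to a gradient, the electric force equals $\dive(\Fl\otimes\Fl)$, where $\Fl=\la\nabla V^\la$. The energy bounds $\Fl$ only in $L^2$, so the problem is to find the limit of this quadratic term.

When the initial density converges strongly to one, the limit has been studied by Wang \cite{W04}, Wang and Jiang \cite{WJ06}, and Ju, Li and Wang \cite{JLW08}. Ju, Li and Li \cite{JLL09} treated classical periodic solutions of the heat conducting system with ill prepared data and $\rl_0-1=O(\la)$ in $H^s$. They obtained an incompressible Navier Stokes flow plus plasma waves of frequency $1/\la$. For Korteweg fluids, capillarity provides compactness of the density \cite{DM15}. For \eqref{mass}--\eqref{poi} with nothing but an energy bound, the reference result is due to Donatelli and Marcati \cite{DM12}, in the spirit of Grenier's work on the Vlasov Poisson system \cite{G95}. Their limit equation is
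\begin{equation}\label{DM}
P\Big(\partial_tu+u\cdot\nabla u-\mu\Delta u-\dive(E^+\otimes E^++E^-\otimes E^-)
-\dive\Big\langle\nu^E,\frac{\xi\otimes\xi}{|\xi|^2}\Big\rangle\Big)=0,
\end{equation}
where $E^\pm$ describe the plasma waves and $\nu^E$ is a microlocal defect measure \cite{Ger91,Tar90}. This leaves open whether the last two terms ever act on $u$, how large they can be, and how $\nu^E$ evolves.

We prove that the plasma waves never act on $u$, and that $\nu^E$ does. Thus the incompressible Navier Stokes equations are in general \emph{not} the quasineutral limit at bounded energy. The cause is charge oscillations of wavelength $\la$, which viscosity relaxes only in a time of order one. When these are locally periodic we identify the limit completely: the flow deforms a periodic charge pattern, the pattern relaxes through a cell problem, and its averaged Maxwell stress drives the flow. For general data and $\gamma>3$ we bound the defect stress explicitly in terms of the initial density.

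The persistence of density oscillations in neutral viscous gases is well known from the work of Serre \cite{Ser91}, E \cite{E92} and Hillairet \cite{Hil07}. There it only modifies the pressure. Here the stress is anisotropic and depends on the geometry of the pattern. The main difficulty is that a small error in the velocity moves the pattern by many wavelengths, so a weak solution need not stay close to any prescribed two scale expansion. We let the phase be transported by a regularization of the weak solution itself, and we add to the relative energy \cite{FJN12} a functional measuring the local distortion of this phase. Transported microstructure goes back to \cite{MPP85}, solution dependent shifts are used in the stability theory of shocks \cite{LV11}, and our functional is related to the estimates for flows in \cite{CDL08}. The bound for general data combines Lions' effective viscous flux argument \cite{L98} with an inequality of Chodron de Courcel and Rosenzweig \cite{CR26}.

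\subsection{Plan of the paper}
\begin{itemize}
\item Section 2 contains notations and two tools. The results are stated in Section 3.
\item In Section 4 we separate the plasma waves and derive the limit momentum equation. In Section 5 we estimate the defect stress and complete the proof of Main Theorem \ref{tm1}.
\item In Section 6 we solve the two scale limit system.
\item In Section 7 we prove Main Theorem \ref{tm2}, the convergence to this system.
\item Section 8 gives examples of flows driven by the defect measure.
\end{itemize}

\section{Preliminaries}

\subsection{Notations}
Constants denoted by $C$ do not depend on $\la$.
\begin{itemize}
\item[a)] $L^p_tX$ stands for $L^p(0,T;X(\R^3))$, and $\|\cdot\|_q$ is the norm of $L^q(\R^3)$. We set $H^\infty=\bigcap_kH^k$. The Fourier multiplier with symbol $\beta$ is $\beta(D)$.
\item[b)] $Q=\nabla\Delta^{-1}\dive$ and $P=I-Q$ are the Leray projectors.
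\item[c)] $(\nabla v)_{ij}=\partial_jv_i$, $\kappa=2\mu+\nu$, and
\begin{gather*}
\bS(A)=\mu A+(\mu+\nu)(\tr A)I,\qquad \bL(A)=(\tr A)I-A-A^T,\\
\bM(F)=F\otimes F-\tfrac12|F|^2I .
\end{gather*}
\item[d)] $s(\rho)=\rho\log\rho-\rho+1$, and
\[
h(\rho)=\frac{\rho^\gamma-1-\gamma(\rho-1)}{\gamma-1},\qquad h(\rho|r)=h(\rho)-h(r)-h'(r)(\rho-r).
\]
\item[e)] $\T=\R/2\pi\mathbb Z$. For a function $G$ of $\theta\in\T^3$, $\av G$ is its mean and $\hat G_k$ are its Fourier coefficients. For an invertible matrix $B$ we set $\nabla_B=B^T\nabla_\theta$, and we define $\dive_B$, $\curl_B$, $\Delta_B$ accordingly. These operators act on $\theta$ only.
\end{itemize}

\subsection{Technical tools}
If $F$ is a gradient and $v$ is any vector field, then
\begin{equation}\label{id}
F\dive F=\dive\bM(F),\qquad v\dive F=\nabla(v\cdot F)+\bL(\nabla v)F+\curl(v\times F).
\end{equation}
The next lemma is a case of \cite[Corollary 1.4]{CR26}. We include a proof for completeness.

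\begin{lemma}\label{PL}
Let $\phi\in W^{2,3}(\R^3)$ have compact support, let $c>0$, and assume $c+\Delta\phi\ge0$. Then
\[
\int(c+\Delta\phi)|\nabla\phi|^2dx\ge\frac c3\int|\nabla\phi|^2dx .
\]
\end{lemma}
\begin{proof}
We may take $c=1$ and work on a large torus. After mollifying $\phi$ and multiplying it by a constant slightly less than one, we may assume that $r=1+\Delta\phi$ is smooth and positive. Let $r$ evolve by $\partial_tr=\dive(r^{-2}\nabla r)$. By the maximum principle this equation is uniformly parabolic, so the solution is global, smooth and bounded, and tends to $1$ in $L^2$. Up to a constant, $\partial_t\phi=-1/r$. For $J=\int(r-\frac13)|\nabla\phi|^2$, integration by parts and $|\nabla^2\phi|^2\ge\frac13(r-1)^2$ give
\[
J'=2\int\partial_t\phi\,\Big(|\nabla^2\phi|^2-(r-1)(r-\tfrac13)\Big)\le\frac43\int(r-1)=0 .
\]
Hence $J(0)\ge J(\infty)=0$.
\end{proof}

\section{Statement of the problem and Main Results}

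\subsection{Basic facts on the Navier Stokes Poisson system}
The initial data are a density $\rl_0\ge0$, a momentum $m_0^\la$ vanishing where $\rl_0=0$, and a gradient field $\Fl_0$, such that
\begin{equation}\tag{\textbf{ID}}
\la\dive\Fl_0=\rl_0-1,\qquad
\mathcal E_0^\la=\int\Big(\frac{|m_0^\la|^2}{2\rl_0}+h(\rl_0)+\frac12|\Fl_0|^2\Big)dx\le C_0 .
\end{equation}
By a \emph{weak solution} on $[0,T]$ we mean a distributional solution of \eqref{mass}--\eqref{poi} with $\rl\ge0$ and $\ul\in L^2_tH^1$, such that $\rl$, $m^\la=\rl\ul$ and $\Fl=\la\nabla V^\la$ are weakly continuous in time and attain their data, and such that for almost every $t$
\begin{equation}\label{energy}
\int\Big(\frac12\rl|\ul|^2+h(\rl)+\frac12|\Fl|^2\Big)(t)\,dx+\int_0^t\!\!\int\bS(\nabla\ul):\nabla\ul\le\mathcal E_0^\la .
\end{equation}
For $\gamma>3/2$ and data satisfying (ID), such solutions exist for every $T$ by the theory of Lions and Feireisl \cite{L98,FNP01}; see \cite[Theorem 3.1]{DM12} and the references there. Our results apply to all of them.

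\subsection{Main results}
To a complex gradient field $Z(t,x)$ we associate the plasma wave
\begin{equation}\label{wave}
w^\la=\mathrm{Re}\,(e^{-it/\la}Z),\qquad f^\la=\mathrm{Im}\,(e^{-it/\la}Z),
\end{equation}
and we write $\Ft=\Fl-f^\la$. The first result makes no assumption on the data beyond (ID).

\begin{Main}\label{tm1}
Let $\gamma>3/2$ and let $(\rl,\ul,V^\la)$, $\la\to0$, be weak solutions with data satisfying (ID). There are fields $u=Pu$ and $Z=QZ$ in $C([0,T];L^2_{weak})\cap L^2_tH^1$, and a measure $\Sigma$ with values in nonnegative symmetric matrices, such that along a subsequence:
\begin{itemize}
\item[\bf(i)] $\|\rl-1\|_{L^\infty_tH^{-1}}\le C\la$.
\item[\bf(ii)] $P\ul-u\to0$ and $Q\ul-w^\la\to0$ strongly in $L^2_tL^q_{loc}$ for all $q<6$. Moreover $Pm^\la_0\rightharpoonup u(0)$ and $Qm_0^\la+i\Fl_0\rightharpoonup Z(0)$.
\item[\bf(iii)] $\Ft(t)\rightharpoonup0$ in $L^2$ for every $t$, $\Ft\otimes\Ft\rightharpoonup\Sigma$, and for some distribution $\Pi$
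\begin{equation}\label{NS}
\partial_tu+u\cdot\nabla u-\mu\Delta u+\nabla\Pi=\dive\Sigma,\qquad\dive u=0 .
\end{equation}
\end{itemize}
If $\gamma>3$, then in addition:
\begin{itemize}
\item[\bf(iv)] $\Sigma\in L^2_tL^{2\gamma/(\gamma+2)}$, $s(\rl)\to\cS$ in $C([0,T];L^2_{weak})$, and
\begin{equation}\label{entropy}
\kappa\big(\partial_t\cS+\dive(\cS u)\big)+\max(\cS,\cS^2)+\tfrac13\tr\Sigma\le0 .
\end{equation}
\item[\bf(v)] For every $t\in(0,T]$ one has $\|\cS(t)\|_\infty\le\kappa/t$ and
\begin{equation}\label{decay}
\int_t^T\!\!\int\tr\Sigma\le3\kappa\,e^{-t/\kappa}\int\cS(0)\,dx<\infty .
\end{equation}
\end{itemize}
\end{Main}

\begin{remark}\label{r1}
In the notation of \cite{DM12}, $E^+=i\bar Z/2$ and $E^-=-iZ/2$. The defect measure is characterized by
\begin{equation}\label{nuE}
\int\varphi(t,x)A(\xi)\,d\nu^E=\lim_{\la\to0}\iint\varphi\,\big(A(D)\Ft\big)\cdot\Ft\,dxdt
\end{equation}
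for test functions $\varphi$ and smooth scalar symbols $A$ homogeneous of degree zero, and $\Sigma=\av{\nu^E,\xi\otimes\xi/|\xi|^2}$. Thus \eqref{NS} is \eqref{DM} without the corrector stress.

The difference comes from (ii), which corrects the assertion $Q\ul\to0$ of \cite[Main Theorem 1 (iii)]{DM12}. If $\rl_0=1$, $\Fl_0=0$ and $m_0^\la$ is a fixed nonzero gradient, then $Z\not\equiv0$ and $Q\ul$ does not converge strongly. The Reynolds stress of this wave cancels its Maxwell stress, as is known for smooth solutions \cite{G96,JLL09}. We do not use the convergence results of \cite{DM12}.
\end{remark}

We now describe the system which determines $\Sigma$. Besides $u$ and $Z$, its unknowns are a matrix $B(t,x)$ and a density $R(t,x,\theta)>0$, $\theta\in\T^3$, with $\av R=1$. At each $(t,x)$, the potential $\Phi$ and the velocity $U$ are the solutions with zero mean of the cell problem
\begin{equation}\label{cell}
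\Delta_B\Phi=R-1,\qquad \dive_B\bS(\nabla_BU)=\nabla_BR^\gamma-R\nabla_B\Phi .
\end{equation}
The second equation is solvable because $\av{R\nabla_B\Phi}=0$ by \eqref{id}. The limit system is
\begin{equation}\label{lim}
\begin{cases}
\partial_tu+P(u\cdot\nabla u)-\mu\Delta u=P\dive\av{\nabla_B\Phi\otimes\nabla_B\Phi},\\
\partial_tB+u\cdot\nabla B+B\nabla u=0,\\
\partial_tR+u\cdot\nabla_xR+\dive_B(RU)=0,\\
\partial_tZ+Q(u\cdot\nabla Z)-\frac\kappa2\Delta Z=0 .
\end{cases}
\end{equation}
The last equation is the one found for smooth solutions in \cite{JLL09}. We prescribe $B(0)=I$ and
\begin{equation}\label{data}
\begin{gathered}
u_0=Pu_0\in H^\infty(\R^3),\qquad Z_0=QZ_0\in H^\infty(\R^3),\\
R_0-1\in H^\infty(\R^3\times\T^3),\qquad\av{R_0}=1,\qquad\inf R_0>0 .
\end{gathered}
\end{equation}
A solution is \emph{smooth} on $[0,T]$ if $u,Z,B-I,R-1\in C^\infty([0,T];H^\infty)$ and $\inf R>0$. By Proposition \ref{exist}, all data \eqref{data} have a unique smooth solution for some $T>0$. We measure the distance of the data of \eqref{mass}--\eqref{poi} from \eqref{data} by
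\[
\e_\la^2=\int\Big(\frac{|m_0^\la-\rl_0(u_0+\mathrm{Re}\,Z_0)|^2}{\rl_0}+h\big(\rl_0\,\big|\,R_0(x,\tfrac x\la)\big)
+\big|\Fl_0-\mathrm{Im}\,Z_0-\nabla_\theta\Phi(0,x,\tfrac x\la)\big|^2\Big)dx .
\]

\begin{Main}\label{tm2}
Let $\gamma>3/2$, let $(u,B,R,Z)$ be a smooth solution of \eqref{cell}--\eqref{data} on $[0,T]$, and let $(\rl,\ul,V^\la)$ be any weak solutions with data satisfying (ID).
\begin{itemize}
\item[\bf(i)] For small $\la$ there are diffeomorphisms $a^\la(t,\cdot)$ of $\R^3$ such that, with the notation $G^\sharp(t,x)=G(t,x,a^\la(t,x)/\la)$,
\begin{multline}\label{rate}
\operatorname*{ess\,sup}_{t\le T}\int\Big(\rl|\ul-u-w^\la|^2+h(\rl|R^\sharp)+|\Fl-f^\la-(\nabla_B\Phi)^\sharp|^2\Big)dx\\
+\int_0^T\|\nabla(\ul-u-w^\la)-(\nabla_BU)^\sharp\|_2^2\,dt\le C(\e_\la+\la)^2 .
\end{multline}
\item[\bf(ii)] If $\e_\la\to0$, then (i)--(iii) of Main Theorem \ref{tm1} hold for the whole family, with these $u$ and $Z$, and
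\begin{equation}\label{formula}
\Sigma=\av{\nabla_B\Phi\otimes\nabla_B\Phi},\qquad
\nu^E=\sum_{k\in\mathbb Z^3\setminus\{0\}}\frac{|\hat R_k|^2}{|B^Tk|^2}\;\delta_{B^Tk/|B^Tk|}(d\xi)\,dx\,dt .
\end{equation}
\end{itemize}
\end{Main}

\begin{corollary}\label{cor}
Let $\gamma>3/2$. There are $T>0$ and potentials $V_0^\la\in C_c^\infty(\R^3)$ such that the two families of data
\[
m_0^\la=0,\qquad\Fl_0=\pm\la\nabla V_0^\la,\qquad\rl_0=1\pm\la^2\Delta V_0^\la\in[\tfrac12,\tfrac32]
\]
satisfy (ID) and have the following properties. For any choice of weak solutions, $Z=0$ and $\ul$ converges in $L^2_tL^2$ to a smooth field $u^\pm$ with $u^\pm(0)=0$. Neither $u^+$ nor $u^-$ solves the unforced incompressible Navier Stokes equations, and $u^+\ne u^-$.
\end{corollary}

The two initial fields differ only by a sign, so they have the same defect measure. Hence the initial values of $u$, $E^\pm$ and $\nu^E$ do not determine the limit, and any closed description needs a further unknown such as $R$.

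\begin{remark}
Two restrictions remain. We do not prove (iv)--(v) of Main Theorem \ref{tm1} for $3/2<\gamma\le3$, where the energy does not bound $\la\Fl$ in $L^\infty$. The closed system is obtained for data close in energy to a locally periodic pattern, and only while its solution is smooth.
\end{remark}

\section{Uniform estimates and convergence of the velocity field}
In this section we prove (i)--(iii) of Main Theorem \ref{tm1}. The filtering of the plasma waves is classical, see \cite{G96,Mas01}.

\subsection{Consequences of the energy estimate}
By \eqref{energy}, the set $\{\rl<1/2\}$ has bounded measure and $\rl1_{\{\rl>2\}}$ is bounded in $L^1\cap L^\gamma$, uniformly in time. H\"older's and Sobolev's inequalities give, for $v\in H^1$,
\begin{equation}\label{poinc}
\|v\|_2^2\le2\int\rl|v|^2+C\|\nabla v\|_2^2,\qquad
\int\rl|v|^2\le C\big(\|v\|_2^2+\|v\|_6^2\big)\le C\|v\|_{H^1}^2 .
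\end{equation}
Thus $\ul$ is bounded in $L^2_tH^1$ and $m^\la$ in $L^\infty_tH^{-1}$. From $\rl-1=\la\dive\Fl$ we obtain (i) and
\begin{equation}\label{mu}
\|m^\la-\ul\|_{L^2_tH^{-3}}\le C\la .
\end{equation}

\subsection{The plasma waves}
By \eqref{id}, the system can be written as
\begin{equation}\label{fast}
\partial_tm^\la=\la^{-1}\Fl+\dive N^\la,\qquad\la\partial_t\Fl=-Qm^\la,
\end{equation}
where $N^\la=\bS(\nabla\ul)-m^\la\otimes\ul+\bM(\Fl)-((\rl)^\gamma-1)I$ is bounded in $L^2_t(L^1+L^2)\subset L^2_tH^{-2}$. Set $Z^\la=e^{it/\la}(Qm^\la+i\Fl)$. Then $Pm^\la$ and $Z^\la$ are bounded in $L^\infty_tH^{-1}$, and their time derivatives $P\dive N^\la$ and $e^{it/\la}Q\dive N^\la$ are bounded in $L^2_tH^{-3}$. Along a subsequence,
\[
Pm^\la\to u,\qquad Z^\la\to Z\qquad\text{in }C([0,T];H^{-1}_{weak}).
\]
With \eqref{mu}, this shows that $P\ul-u$ and $Q\ul-w^\la$ tend to zero in $L^2_tH^{-3}_{loc}$, and that $\Ft(t)\rightharpoonup0$ for every $t$. In particular $u$ is the weak limit of $\ul$ and of $m^\la$, and $Z$ is the weak limit of $2e^{it/\la}\ul$ and of $2ie^{it/\la}\Fl$. Therefore $u,Z\in L^2_tH^1$ and $Z\in L^\infty_tL^2$. Passing to the limit in $|\iint m^\la\cdot\varphi|\le C\int(\int\rl|\varphi|^2dx)^{1/2}dt$ gives $u\in L^\infty_tL^2$. Interpolation between $H^{-3}_{loc}$ and $H^1$ proves (ii).

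\subsection{The limit equation}
Let $b^\la=u+w^\la$. This is a finite combination of fixed fields in $L^2_tH^1$, with bounded coefficients depending only on $t$ and $\la$. Since $2\gamma/(\gamma-1)<6$ and $\rl(t)\rightharpoonup1$ in $L^\gamma_{loc}$ for each $t$, (ii) and dominated convergence in time give
\begin{equation}\label{conv}
m^\la\otimes\ul-b^\la\otimes b^\la\rightharpoonup0,\qquad m^\la\cdot Q\ul-b^\la\cdot w^\la\rightharpoonup0 .
\end{equation}
Likewise $\Ft\otimes f^\la\rightharpoonup0$. We pass to a subsequence such that $\Ft\otimes\Ft\rightharpoonup\Sigma$ as measures. By the Riemann Lebesgue lemma, $u\otimes w^\la\rightharpoonup0$ and
\[
w^\la\otimes w^\la-f^\la\otimes f^\la=\mathrm{Re}\,(e^{-2it/\la}Z\otimes Z)\rightharpoonup0 .
\]
Hence $m^\la\otimes\ul-\Fl\otimes\Fl\rightharpoonup u\otimes u-\Sigma$. Testing \eqref{fast} with divergence free fields gives \eqref{NS}.

\section{Estimate of the defect stress: proof of the Main Theorem \ref{tm1}}
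Let $\gamma>3$. Then $\rl-1$ is bounded in $L^\infty_t(L^2\cap L^\gamma)$ and $m^\la$ is bounded in $L^2_tL^2$. The field $Y^\la=\la\Fl$ tends to zero in $L^\infty_tL^2$, and $\nabla Y^\la=\nabla^2\Delta^{-1}(\rl-1)$ is bounded in $L^\infty_t(L^2\cap L^\gamma)$. By the Gagliardo Nirenberg inequality,
\begin{equation}\label{Y}
\|Y^\la\|_{L^\infty_tL^\infty}\to0 .
\end{equation}
Along a subsequence, $(\rl-1)\dive\ul\rightharpoonup\mathfrak d$ in $L^2_tL^{2\gamma/(\gamma+2)}$. Below, $j_\epsilon$ is a standard nonnegative mollifier in $x$.

\begin{lemma}\label{flux}
Along a subsequence, $((\rl)^\gamma-1)(\rl-1)$ and $\rl|\Ft|^2$ converge to Radon measures $\mathfrak p,\mathfrak m\ge0$ on $(0,T)\times\R^3$, and $\mathfrak p+\mathfrak m\le\kappa\mathfrak d$.
\end{lemma}
\begin{proof}
Let $0\le\varphi\in C_c^\infty((0,T)\times\R^3)$. We test \eqref{mom} with $\varphi\,(Y^\la*j_\epsilon)$, use $\partial_tY^\la=-Qm^\la$, and let $\epsilon\to0$. Fatou's lemma applies to $\varphi(\rl)^\gamma(\rl*j_\epsilon)$, and the other terms converge by the bounds above. Terms with a derivative on $\varphi$ are $o(1)$ as $\la\to0$, by \eqref{Y}. We obtain
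\begin{multline}\label{test}
\iint\varphi\Big(((\rl)^\gamma-1)(\rl-1)+\rl|\Fl|^2\Big)\\
\le\iint\varphi\Big(\bS(\nabla\ul):\nabla Y^\la+m^\la\cdot(Qm^\la-\ul\cdot\nabla Y^\la)\Big)+o(1).
\end{multline}
Since $\nabla Y^\la$ is symmetric,
\[
\bS(\nabla\ul):\nabla Y^\la=\kappa(\rl-1)\dive\ul+\mu\dive(Y^\la\cdot\nabla\ul-Y^\la\dive\ul)\rightharpoonup\kappa\mathfrak d .
\]
Since $m^\la=\ul+\ul\dive Y^\la$, \eqref{id} gives
\[
Qm^\la-\ul\cdot\nabla Y^\la=Q\ul+(\nabla\ul)^TY^\la+Q\big(\bL(\nabla\ul)Y^\la\big).
\]
The last two terms tend to zero in $L^2_tL^2$. By \eqref{conv}, the right hand side of \eqref{test} therefore converges to $\iint\varphi(\kappa\mathfrak d+\frac12|Z|^2)$.

On the left we write $\rl|\Fl|^2=\rl|\Ft|^2+2\rl\Fl\cdot f^\la-\rl|f^\la|^2$. For each $t$, $(\rl-1)\Fl=\la\dive\bM(\Fl)$ tends to zero weakly in $L^{6/5}$, while $Z\in L^2_tL^6$. So $\rl\Fl\cdot f^\la$ and $\rl|f^\la|^2$ have the same weak limit as $|f^\la|^2$, which is $\frac12|Z|^2$. The contributions of $Z$ cancel and the lemma follows.
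\end{proof}

The measure $\mathfrak m$ does not see the field in the vacuum regions. The next lemma shows that it still controls $\Sigma$.

\begin{lemma}\label{vac}
$\tr\Sigma\le3\mathfrak m$.
\end{lemma}
\begin{proof}
For fixed $\epsilon$ we have $\Ft*j_\epsilon\to0$ in $L^2_tL^3_{loc}$ and $\rl*j_\epsilon\to1$ uniformly. Choose $\epsilon=\epsilon(\la)\to0$ so slowly that this remains true, and set $\psi=\la(V^\la-V^\la*j_\epsilon)$. Then $\|\psi\|_q\le C\epsilon\|\Fl\|_q$ for $q=2,\infty$, and $\psi$ is bounded in $L^\infty_tH^1$. Moreover
\[
\nabla\psi-\Ft=f^\la-f^\la*j_\epsilon-\Ft*j_\epsilon\to0\quad\text{in }L^2_tL^3_{loc}.
\]
Let $\zeta\in C_c^\infty((0,T)\times\R^3)$ with $0\le\zeta\le1$. It follows that $\nabla(\zeta\psi)-\zeta\Ft\to0$ in $L^2_tL^3$. By \eqref{Y},
\[
\la\Delta(\zeta\psi)=\zeta(\rl-1)+r^\la,\qquad\alpha_\la:=\|r^\la\|_{L^\infty_tL^\infty}\to0 .
\]
We apply Lemma \ref{PL} with $\phi=\la\zeta\psi$ and $c=1+\alpha_\la$, divide by $\la^2$, and integrate in time. As $\rl$ is bounded in $L^\infty_tL^3_{loc}$, the limit is
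\[
\int\zeta^2(1-\zeta)\,d\tr\Sigma+\int\zeta^3\,d\mathfrak m\ge\frac13\int\zeta^2\,d\tr\Sigma .
\]
We conclude by letting $\zeta$ decrease to the indicator function of any compact set.
\end{proof}

\begin{proof}[Proof of (iv) and (v)]
The two lemmas give $\tr\Sigma\le3\kappa\mathfrak d$, and hence the integrability of $\Sigma$. Since $\rl\in L^\infty_tL^2_{loc}$, the continuity equation can be renormalized up to $t=0$ \cite{DL89,L98}:
\[
\partial_ts(\rl)+\dive(s(\rl)\ul)+(\rl-1)\dive\ul=0 .
\]
The functions $s(\rl)$ are bounded in $L^\infty_t(L^1\cap L^2)$. So a subsequence converges to some $\cS\in L^\infty_t(L^1\cap L^2)$ in $C([0,T];L^2_{weak})$, hence strongly in $L^2_tH^{-1}_{loc}$, and $\partial_t\cS+\dive(\cS u)=-\mathfrak d$. From
\[
s(\rho)\le(\rho-1)^2,\qquad(\rho^\gamma-1)(\rho-1)\ge(\rho-1)^2(\rho^2+\rho+1)
\]
we get $(\rho^\gamma-1)(\rho-1)\ge\max(s(\rho),s(\rho)^2)$. By convexity $\mathfrak p\ge\max(\cS,\cS^2)$, which proves \eqref{entropy}.

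As $\cS u$ is integrable, we can integrate \eqref{entropy} in space. For $t_1\le t_2$,
\[
\kappa\int\cS(t_2)+\int_{t_1}^{t_2}\!\!\int\big(\cS+\tfrac13\tr\Sigma\big)\le\kappa\int\cS(t_1).
\]
This gives $\int\cS(t)\le e^{-t/\kappa}\int\cS(0)$ and then \eqref{decay}. Finally, $n(t)=\kappa/(t+\epsilon)$ solves $\kappa n'+n^2=0$. Renormalizing the equation for $\cS$, we see that $\int(\cS-n)_+$ is nonincreasing. Its initial value tends to zero with $\epsilon$, so $\cS(t)\le\kappa/t$.
\end{proof}

\section{Existence for the limit system}

\begin{proposition}\label{exist}
For all data \eqref{data} there is $T>0$ such that \eqref{cell}--\eqref{lim} has a unique smooth solution on $[0,T]$. For every smooth solution, $\Phi,U\in C^\infty([0,T];H^\infty)$, and $|B^Tk|\ge c_0|k|$ for some $c_0>0$.
\end{proposition}
\begin{proof}
Let $n\ge4$ be an integer and let $X=(B-I,R-1)\in H^n(\R^3)\times H^n(\R^3\times\T^3)$, with $\av R=1$ and with $R$ and $\det B$ bounded below by a positive constant. The two operators in \eqref{cell} are inverted by multiplying the $k$-th Fourier coefficient by matrices $M(B(x),k)$ with $|\partial_B^\alpha M|\le C_\alpha|k|^{-2}$. The space $H^n(\R^3\times\T^3)$ is an algebra, and its squared norm is equivalent to $\sum_k(\|\hat G_k\|_{H^n}^2+|k|^{2n}\|\hat G_k\|_2^2)$. Consequently
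\begin{equation}\label{map}
X\mapsto(\Phi,\nabla_\theta\Phi,U,\nabla_\theta U)
\end{equation}
is smooth from $H^n$ to $H^n$. Its derivatives are bounded in terms of $\|X\|_{H^n}$ and the two lower bounds.

Fix $n=6$. Consider the $X$ with $\|X\|_{L^\infty_tH^n}\le M_0:=2\|X(0)\|_{H^n}+1$ which stay uniformly close to the initial datum and satisfy $\av R=1$. Given such an $X$, the force in the first equation of \eqref{lim} is bounded in $L^\infty_tH^{n-1}$. For small $T$ this Navier Stokes equation has a solution $u$ bounded by $C(M_0)$ in $L^\infty_tH^n\cap L^2_tH^{n+1}$. We define $X'$ by the linear transport equations
\[
\partial_tB'+u\cdot\nabla B'+B'\nabla u=0,\qquad\partial_tR'+u\cdot\nabla_xR'+BU\cdot\nabla_\theta R'+R'\dive_BU=0,
\]
with the given data. They preserve $\av{R'}=1$, and by \eqref{map} their coefficients are bounded by $C(M_0)T^{1/2}$ in $L^1_tH^n$. By the $H^n$ estimate for transport equations, $X\mapsto X'$ preserves our set when $T$ is small. The same estimates for differences, with $n-1$ in place of $n$, show that it is Lipschitz in $L^\infty_tH^{n-1}$ with constant $C(M_0)T^{1/2}$. This proves existence and uniqueness.

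The first derivatives of $(u,X)$ in $x$ and $\theta$ solve the linearized system. Hence the $H^{n+1}$ energy estimate is linear in the $H^{n+1}$ norm once the $H^n$ norm is bounded. By induction all Sobolev norms stay finite on the same interval, and the equations give the time regularity. The equation for $Z$ is linear and parabolic, and it preserves $Z=QZ$. Finally $\det B$ is transported by $u$, so $\det B=1$ and $B^{-1}$ is bounded.
\end{proof}

\section{Convergence to the limit system: proof of the Main Theorem \ref{tm2}}
A \emph{profile} is a function $G(t,\tau,x,\theta)$ in $C^\infty([0,T]\times\T;H^\infty(\R^3\times\T^3))$, where $\tau$ is the fast time. Profiles are stable under products, multiplication by $B$ and $R$, differentiation, and, in the case of zero mean, under $\Delta_B^{-1}$. At a given time, $\cO(\alpha)$ denotes a function $g$ of $x$ with $\|g\|_2\le C\alpha$, and $\cO_1(\alpha)$ one with $\|g\|_2+\la\|\nabla g\|_2\le C\alpha$. We write $\rho=\rl$, $F=\Fl$ and
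\[
\mathsf D=\partial_t+\ul\cdot\nabla .
\]

\subsection{Step 1: the correctors}
Let $w+if=e^{-i\tau}Z$ with $w,f$ real, and let $b=u+w$. Then $\partial_\tau w=f$ and $\partial_\tau f=-w$, and at $\tau=t/\la$ these profiles become $w^\la,f^\la,b^\la$. By \eqref{cell} and \eqref{id}, the cell stress
\[
\sigma=\bS(\nabla_BU)-(R^\gamma-1-\Phi)I+\bM(\nabla_B\Phi)
\]
satisfies $\dive_B\sigma=0$.

\begin{lemma}\label{macro}
There are profiles $u_1$ and $f_1=Qf_1$, independent of $\theta$, such that $\su=(b+\la u_1)|_{\tau=t/\la}$ and $\sff=(f+\la f_1)|_{\tau=t/\la}$ satisfy, in $L^\infty_tH^k$ for every $k$,
\begin{align}
\mathsf r:=\partial_t\su+\su\cdot\nabla\su-\la^{-1}\sff&=\dive\big(\bS(\nabla\su)+\av\sigma\big)+O(\la),\label{m1}\\
\partial_t\sff+Q\big(\la^{-1}\su+\su\dive\sff+\av{RU}\big)&=O(\la).\label{m2}
\end{align}
\end{lemma}
\begin{proof}
The terms of order $\la^{-1}$ cancel. At order one we need $\partial_\tau u_1-f_1=X_1$ and $\partial_\tau f_1+Qu_1=X_2$, where
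\[
X_1=-\partial_tb-b\cdot\nabla b+\dive(\bS(\nabla b)+\av\sigma),\qquad X_2=-\partial_tf-Q(b\dive f+\av{RU})
\]
are trigonometric polynomials in $\tau$. Equivalently,
\[
\partial_\tau Pu_1=PX_1,\qquad(\partial_\tau+i)(Qu_1+if_1)=QX_1+iX_2 .
\]
The mean of $PX_1$ in $\tau$ vanishes by the first equation of \eqref{lim}, because $w\cdot\nabla w$ is a gradient. The coefficient of $e^{-i\tau}$ in $QX_1+iX_2$ is
\[
-\partial_tZ-\tfrac12Q(u\cdot\nabla Z+Z\cdot\nabla u+u\dive Z)+\tfrac\kappa2\Delta Z .
\]
It vanishes by the last equation of \eqref{lim}, because $Z\cdot\nabla u+u\dive Z=u\cdot\nabla Z+\curl(u\times Z)$. So both equations have periodic solutions.
\end{proof}

The action of the plasma wave on the pattern is described by the profiles
\begin{equation}\label{corr}
\begin{gathered}
B_1=f\cdot\nabla B+B\nabla f,\qquad R_1=f\cdot\nabla_xR+R\dive f,\\
\Phi_1=f\cdot\nabla_x\Phi+\Delta_B^{-1}\big(\bL(\nabla f):\nabla_B^2\Phi\big).
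\end{gathered}
\end{equation}
In particular $B^\la=(B+\la B_1)|_{\tau=t/\la}$ satisfies
\begin{equation}\label{Bl}
\partial_tB^\la+b^\la\cdot\nabla B^\la+B^\la\nabla b^\la=\cO(\la).
\end{equation}

\subsection{Step 2: the phase and the comparison state}
Fix an even real function $\chi\in C_c^\infty(\{|\xi|<c_0\})$, equal to one near the origin. Let $v=\chi(\la D)\ul$ and define $a=a^\la$ by
\[
\partial_ta+v\cdot\nabla a=0,\qquad a(0,x)=x .
\]
For fixed $\la$, $v\in L^2_tH^k$ for all $k$. So $a(t,\cdot)$ is the inverse of a smooth flow, and $a-x\in H^1(0,T;H^k)$. We measure its distortion by
\[
\ell(t,x,y)=\frac{a(t,x+\la y)-a(t,x)}\la-B^\la(t,x)y,\qquad\cL(t)=\iint\omega(y)\Psi(\ell)\,dy\,dx,
\]
where $\omega(y)=(1+|y|^2)^{-5}$ and $\Psi(\ell)=|\ell|^2/(1+|\ell|^2)$. We set
\[
\delta(t)=\la+\cL(t)^{1/2}.
\]

For a profile $G$, let $G^\sharp=G(t,t/\la,x,a/\la)$. We have no uniform bound on the derivatives of $a$, so we shall never differentiate $G^\sharp$. We use local averages instead. A \emph{kernel} $K(t,\tau,x,\theta,y)$ is a Schwartz function of $y\in\R^3$ with values in the profiles. We define
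\begin{align*}
\{K\}(t,x)&=\la^{-3}\int K\Big(t,\frac t\la,x',\frac{a(t,x')}\la,\frac{x-x'}\la\Big)dx',\\
K^\circ(t,\tau,x,\theta)&=\int K(t,\tau,x,\theta-B(t,x)y,y)\,dy .
\end{align*}
Then $\{K\}$ is bounded in $L^2\cap L^\infty$, and
\begin{equation}\label{der}
\la\nabla\{K\}=\{\nabla_yK\},\qquad(\nabla_yK)^\circ=\nabla_BK^\circ .
\end{equation}
Fix an even function $0\le\eta\in C_c^\infty(\R^3)$ with integral one. For a profile $G$ we set
\[
[G]=\{K_G\},\qquad K_G=\eta(y)\,G(t,\tau,x,\theta+B(t,x)y),
\]
so that $K_G^\circ=G$. If $G$ does not depend on $\theta$, then $[G]$ is a mollification of $G^\sharp$ and $[G]=G^\sharp+\cO_1(\la)$.

\begin{lemma}\label{calc}
For every kernel, $\{K\}=(K^\circ)^\sharp+\cO(\delta)$. Moreover, for profiles $G,G'$:
\begin{itemize}
\item[(a)] $(\la\nabla)^j[G]=(\nabla_B^jG)^\sharp+\cO(\delta)$ for $j\ge0$, and
\[
\{K\}=[K^\circ]+\cO_1(\delta),\qquad[G][G']=[GG']+\cO_1(\delta).
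\]
\item[(b)] For $\beta\in C_c^\infty(\R^3)$, $\beta(\la D)G^\sharp=\big(\sum_k\beta(B^Tk)\hat G_ke^{ik\cdot\theta}\big)^\sharp+\cO(\delta)$.
\item[(c)] $\|(G-\av G)^\sharp\|_{H^{-1}}\le C\delta$. If $G$ is a vector field with $\dive_BG=0$, then $Q(G-\av G)^\sharp=\cO(\delta)$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $x'=x-\la y$ in the definition of $\{K\}$. Then
\[
a(x')/\la=a(x)/\la-B(x)y-\la B_1(x)y+\ell(x,-y).
\]
Replacing the slow variable $x'$ by $x$ and dropping $\la B_1y$ costs $\cO(\la)$. Dropping $\ell$ costs, at the point $x$, at most
\[
C\int\omega(y)\min(1,|\ell(x,-y)|)\,dy\le C\Big(\int\omega\Psi(\ell)\,dy\Big)^{1/2}.
\]
This proves the first assertion. Part (a) follows from it, \eqref{der} and the $L^\infty$ bounds. Part (b) is the case $K=\check\beta(y)G$, where $\check\beta$ is the convolution kernel of $\beta(D)$.

For (c) we may assume $\av G=0$. Then $G=\dive_BG_1$ with $G_1=\nabla_B\Delta_B^{-1}G$, so $G^\sharp=\la\dive[G_1]+\cO(\delta)$. If $\dive_BG=0$, then $G=\curl_BG_2$ with $G_2=-\curl_B\Delta_B^{-1}G$, so $G^\sharp=\la\curl[G_2]+\cO(\delta)$.
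\end{proof}

The comparison state is
\begin{equation}\label{state}
\begin{gathered}
\bar u=\su+\la[U],\qquad\bar\rho=1+[R-1]+\la[R_1],\\
\bar\Phi=[\Phi]+\la[\Phi_1],\qquad\bar F=\sff+\la\nabla\bar\Phi .
\end{gathered}
\end{equation}
Since $1+[R-1]$ is an average of values of $R$, for small $\la$ the function $\bar\rho$ takes its values in a fixed compact subset of $(0,\infty)$. The functions $\nabla\bar u$, $\la\nabla\bar\rho$ and $\bar F$ are uniformly bounded. We also set
\[
z=\ul-\bar u,\qquad g=F-\bar F,\qquad\tilde\rho=1+\la\dive\bar F,\qquad\Lambda(t)=\delta(t)+\|z(t)\|_{H^1}.
\]
The field $g$ is a gradient. By Lemma \ref{calc}(a) and $\Delta_B\Phi=R-1$,
\begin{equation}\label{dens}
\rho-\tilde\rho=\la\dive g,\qquad\tilde\rho-\bar\rho=\cO(\delta).
\end{equation}

\subsection{Step 3: transport estimates}
Since $\av U=0$ and $\chi(B^Tk)=0$ for $k\neq0$, Lemma \ref{calc}(a),(b) and Bernstein's inequality give $\chi(\la D)[U]=\cO_1(\delta)$. Inserting $\ul=\su+\la[U]+z$ in the definition of $v$, we find
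\begin{equation}\label{v}
\|v-b^\la\|_{H^1}\le C\Lambda,\qquad\frac{\ul-v}\la=[U]+\cO_1(\Lambda).
\end{equation}
Define
\[
\Xi(x,y)=\frac{v(x+\la y)-v(x)}\la-\nabla b^\la(x)y=\int_0^1\big(\nabla v(x+r\la y)-\nabla b^\la(x)\big)y\,dr .
\]
By \eqref{v} and the smoothness of $b^\la$,
\begin{equation}\label{Xi}
\|\Xi(\cdot,y)\|_2+\|\nabla_y\Xi(\cdot,y)\|_2\le C(1+|y|^2)\Lambda .
\end{equation}

\begin{lemma}\label{phase}
$\cL(t)\le C\la^2+C\int_0^t\delta\Lambda$.
\end{lemma}
\begin{proof}
At $t=0$ we have $\ell=-\la B_1y$, so $\cL(0)\le C\la^2$. We use $x$ and $x'=x+\la y$ as variables, and let $L=\partial_t+v(x)\cdot\nabla_x+v(x')\cdot\nabla_{x'}$. Then $Ly=\nabla b^\la(x)y+\Xi$. Since $L$ annihilates $a(x)$ and $a(x')$,
\[
L\ell=-\big(\partial_tB^\la+v\cdot\nabla B^\la+B^\la\nabla b^\la\big)y-B^\la\Xi .
\]
By \eqref{Bl}, \eqref{v} and \eqref{Xi}, $\|L\ell(\cdot,y)\|_2\le C(1+|y|^2)\Lambda$. Now
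\[
\cL'=\iint\Big(\omega\,\nabla\Psi(\ell)\cdot L\ell+\Psi(\ell)\,\nabla\omega\cdot Ly+\omega\Psi(\ell)\big(\dive v(x)+\dive v(x')\big)\Big)dy\,dx .
\]
We have $(1+|y|)|\nabla\omega|\le C\omega$, so the contributions of $\nabla b^\la y$ and $\dive b^\la$ to the last two terms are at most $C\cL$. For the rest we use $\Psi+|\nabla\Psi|\le3\Psi^{1/2}$ and the Cauchy Schwarz inequality. Since $\int\omega(1+|y|^2)^2dy<\infty$, we get $\cL'\le C\cL+C\cL^{1/2}\Lambda\le C\delta\Lambda$.
\end{proof}

\begin{lemma}\label{mat}
For every profile $G$,
\[
\mathsf D[G]=\la^{-1}[\partial_\tau G]+[\partial_tG+b\cdot\nabla_xG+U\cdot\nabla_BG]+\cO_1(\Lambda).
\]
\end{lemma}
\begin{proof}
Let $K=K_G$. We apply $\partial_t+v(x)\cdot\nabla_x$ to the integral defining $\{K\}$, and we add the integral of the $x'$-divergence of $v(x')$ times the integrand, which is zero. The derivatives of $a$ cancel, and
\[
(\partial_t+v\cdot\nabla)[G]=\la^{-1}[\partial_\tau G]+\{K'\}+\mathcal R,\qquad
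K'=\partial_tK+b\cdot\nabla_xK+\dive_y(K\,\nabla b\,y).
\]
Here, with $y=(x-x')/\la$ and the same arguments of $K$ as in $\{K\}$,
\[
\mathcal R=\la^{-3}\int\Big((v-b^\la)(x')\cdot\nabla_xK+\dive(v-b^\la)(x')\,K+\Xi(x',y)\cdot\nabla_yK\Big)dx' .
\]
Applying $\la\nabla$ to $\mathcal R$ amounts to differentiating the integrand in $y$. So $\mathcal R=\cO_1(\Lambda)$ by \eqref{v}, \eqref{Xi} and Minkowski's inequality.

At the point $\theta-By$, the kernel $K'$ equals
\[
\eta\,(\partial_tG+b\cdot\nabla_xG)+\eta\,\big((\partial_tB+b\cdot\nabla B+B\nabla b)y\big)\cdot\nabla_\theta G+\dive_y(\eta\nabla b\,y)\,G,
\]
with $G$ evaluated at $\theta$. The last two terms have zero integral in $y$, because $\eta$ is even and compactly supported. Hence $\{K'\}=[\partial_tG+b\cdot\nabla_xG]+\cO_1(\delta)$. Finally, by \eqref{v} and Lemma \ref{calc}(a),
\[
(\ul-v)\cdot\nabla[G]=\big([U]+\cO_1(\Lambda)\big)\cdot\la\nabla[G]=[U\cdot\nabla_BG]+\cO_1(\Lambda).\qedhere
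\]
\end{proof}

\subsection{Step 4: the relative energy}
Let
\[
\cH(t)=\int\Big(\frac12\rho|z|^2+h(\rho|\bar\rho)+\frac12|g|^2\Big)dx .
\]
For fixed $\la$, the functions $\bar u$, $\bar\rho-1$ and $\bar F$ belong to $H^1(0,T;H^k)$ for all $k$. By density we may therefore test \eqref{mom} with $\bar u$, \eqref{mass} with $|\bar u|^2/2$ and $h'(\bar\rho)$, and the second equation of \eqref{fast} with $\bar F$. This gives
\begin{align*}
\frac d{dt}\int\big(\tfrac12\rho|\bar u|^2-\rho\ul\cdot\bar u\big)
&=\int\Big(\bS(\nabla\ul):\nabla\bar u-\rho z\cdot\mathsf D\bar u-(\rho^\gamma-1)\dive\bar u-\frac{\rho F\cdot\bar u}\la\Big),\\
\frac d{dt}\int\big(h(\rho|\bar\rho)-h(\rho)\big)
&=-\int\Big((\rho-\bar\rho)h''(\bar\rho)\mathsf D\bar\rho+\ul\cdot\nabla\bar\rho^\gamma\Big),\\
\frac d{dt}\int\big(\tfrac12|\bar F|^2-F\cdot\bar F\big)
&=\int\Big(\frac{\rho\ul\cdot\bar F}\la-g\cdot\partial_t\bar F\Big).
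\end{align*}
We have $\ul\cdot\bar F-F\cdot\bar u=z\cdot\bar F-\bar u\cdot g$. By \eqref{dens} and \eqref{id},
\[
\int\frac\rho\la(z\cdot\bar F-\bar u\cdot g)=\int\Big(\frac{\tilde\rho}\la(z\cdot\bar F-\bar u\cdot g)-g\cdot\nabla(z\cdot\bar F)+\bM(g):\nabla\bar u\Big).
\]
Adding these identities to \eqref{energy}, we obtain for almost every $t$
\begin{equation}\label{rel}
\cH(t)+\mu\int_0^t\|\nabla z\|_2^2\le\cH(0)+\int_0^t(I_1+I_2+I_3+I_4),
\end{equation}
where
\begin{align*}
I_1&=\int\big(\bM(g):\nabla\bar u-(\gamma-1)h(\rho|\bar\rho)\dive\bar u\big),\\
I_2&=-\int(\rho-\bar\rho)h''(\bar\rho)\big(\mathsf D\bar\rho+\bar\rho\dive\bar u\big),\\
I_3&=-\int g\cdot\big(\partial_t\bar F+\la^{-1}\tilde\rho\bar u+\nabla(z\cdot\bar F)\big),\\
I_4&=\int z\cdot\big(\dive\bS(\nabla\bar u)-\nabla\bar\rho^\gamma+\la^{-1}\tilde\rho\bar F-\rho\,\mathsf D\bar u\big).
\end{align*}

\begin{proposition}\label{rem}
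$|I_1|+|I_2|+|I_3|+|I_4|\le C\cH+C(\cH^{1/2}+\delta)\Lambda$.
\end{proposition}
\begin{proof}
Since $\nabla\bar u$ is bounded, $|I_1|\le C\cH$.

\emph{Estimate of $I_2$.} By Lemmas \ref{calc}(a) and \ref{mat},
\[
\mathsf D\bar\rho+\bar\rho\dive\bar u=\big[\partial_\tau R_1+\partial_tR+b\cdot\nabla_xR+R\dive w+\dive_B(RU)\big]+\cO_1(\Lambda).
\]
The profile in brackets vanishes by \eqref{lim} and \eqref{corr}. Multiplication by $h''(\bar\rho)$ preserves $\cO_1(\Lambda)$. By \eqref{dens}, $\rho-\bar\rho=\la\dive g+\cO(\delta)$. An integration by parts gives $|I_2|\le C(\|g\|_2+\delta)\Lambda$. Note that no $L^2$ bound on $\rho-\bar\rho$ is needed.

\emph{Estimate of $I_3$.} We insert $\la^{-1}\tilde\rho=\la^{-1}+\dive\sff+\la\Delta\bar\Phi$ and apply \eqref{id} to $\bar u\dive(\la\nabla\bar\Phi)$. Up to a curl, which is orthogonal to $g$, the factor of $g$ in $I_3$ is
\[
\big(\partial_t\sff+\la^{-1}\su+\su\dive\sff\big)+\big(\la[U]\dive\sff+\nabla(z\cdot\sff)\big)
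+\big([U]+\la\nabla\mathsf D\bar\Phi+\bL(\nabla\bar u)\la\nabla\bar\Phi\big).
\]
The second group is $\cO(\Lambda)$. By Lemmas \ref{calc}(a) and \ref{mat}, the third is $N^\sharp+\cO(\Lambda)$, with
\begin{align*}
N&=U+\nabla_B\big(\partial_\tau\Phi_1+\partial_t\Phi+b\cdot\nabla_x\Phi+U\cdot\nabla_B\Phi\big)+\bL(\nabla b+\nabla_BU)\nabla_B\Phi\\
&=RU+\nabla_B\big(\partial_\tau\Phi_1+\partial_t\Phi+b\cdot\nabla_x\Phi\big)+\bL(\nabla b)\nabla_B\Phi-\curl_B(U\times\nabla_B\Phi).
\end{align*}
The second line uses \eqref{id} in the variable $\theta$. Thus $\av N=\av{RU}$. In $\dive_BN$ the terms containing $w$ cancel by the choice of $\Phi_1$, and
\[
\dive_BN=\dive_B(RU)+\Delta_B(\partial_t+u\cdot\nabla_x)\Phi+\bL(\nabla u):\nabla_B^2\Phi .
\]
The equation for $B$ gives $(\partial_t+u\cdot\nabla)(BB^T)=B\,\bL(\nabla u)B^T$. So the last two terms add up to $(\partial_t+u\cdot\nabla_x)\Delta_B\Phi=(\partial_t+u\cdot\nabla_x)R$, and $\dive_BN=0$ by \eqref{lim}. Lemma \ref{calc}(c) yields $QN^\sharp=Q\av{RU}+\cO(\delta)$. Since $g=Qg$, \eqref{m2} now gives $|I_3|\le C\|g\|_2\Lambda$.

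\emph{Estimate of $I_4$.} By \eqref{id} and the definition of $\mathsf r$,
\begin{align*}
\la^{-1}\tilde\rho\bar F&=\la^{-1}\tilde\rho\,\sff+\nabla\bar\Phi+\dive\bM(\la\nabla\bar\Phi)+\la(\dive\sff)\nabla\bar\Phi,\\
\mathsf D\bar u&=\la^{-1}\sff+\mathsf r+(z+\la[U])\cdot\nabla\su+\la\mathsf D[U].
\end{align*}
Lemma \ref{calc}(a) gives
\[
\bS(\la\nabla[U])-(\bar\rho^\gamma-1-\bar\Phi)I+\bM(\la\nabla\bar\Phi)=\sigma^\sharp+\cO(\delta).
\]
As $\dive_B\sigma=0$, Lemma \ref{calc}(c), applied to each row, gives $|\int(\sigma^\sharp-\av\sigma):\nabla z|\le C\delta\Lambda$. With \eqref{m1} and \eqref{dens} we arrive at
\begin{multline*}
I_4=\int z\cdot\Big((1-\rho)\mathsf r-\sff\dive g+\la(\dive\sff)\nabla\bar\Phi\Big)\\
-\int\rho z\cdot\Big((z+\la[U])\cdot\nabla\su+\la\mathsf D[U]\Big)+O(\delta\Lambda).
\end{multline*}
In the first integral we use $1-\rho=-\la\dive F$ and integrate each term by parts. It is bounded by $C(\la+\|g\|_2)\|z\|_{H^1}$. Since $U$ does not depend on $\tau$, Lemma \ref{mat} shows that $\la\mathsf D[U]$ is the sum of a term of size $\la$ in $L^2\cap L^\infty$ and a term of size $\Lambda$ in $H^1$. By \eqref{poinc}, the second integral is bounded by $C\cH+C\cH^{1/2}\Lambda$.
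\end{proof}

\subsection{Step 5: conclusion}
By Lemma \ref{calc}(a),
\begin{equation}\label{close}
\begin{gathered}
\bar\rho=R^\sharp+\cO(\delta),\qquad\bar F=f^\la+(\nabla_B\Phi)^\sharp+\cO(\delta),\\
\nabla\bar u=\nabla b^\la+(\nabla_BU)^\sharp+\cO(\delta),\qquad\|\bar u-b^\la\|_{L^2\cap L^\infty}\le C\la .
\end{gathered}
\end{equation}
Also $h(\rho|r_1)\le Ch(\rho|r_2)+C|r_1-r_2|^2$ for $r_1,r_2$ in a compact subset of $(0,\infty)$. As $\delta(0)\le C\la$, we get $\cH(0)\le C(\e_\la+\la)^2$.

Let $\mathcal Y=\cH+\cL+\la^2$. By \eqref{poinc}, $\Lambda\le C(\mathcal Y^{1/2}+\|\nabla z\|_2)$. Combining \eqref{rel}, Proposition \ref{rem} and Lemma \ref{phase},
\[
\mathcal Y(t)+\mu\int_0^t\|\nabla z\|_2^2\le C(\e_\la+\la)^2+C\int_0^t\big(\mathcal Y+\mathcal Y^{1/2}\|\nabla z\|_2\big).
\]
Young's inequality and Gronwall's lemma give
\begin{equation}\label{final}
\|\mathcal Y\|_{L^\infty(0,T)}+\|z\|_{L^2_tH^1}^2\le C(\e_\la+\la)^2 .
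\end{equation}
Together with \eqref{close}, this proves \eqref{rate}.

Now let $\e_\la\to0$. By \eqref{final}, $\ul-u-w^\la\to0$ in $L^2_tL^2$. This identifies the weak limits of $\ul$ and $2e^{it/\la}\ul$, that is, the fields $u$ and $Z$ of Main Theorem \ref{tm1}. Moreover $\delta\to0$ uniformly and $\Ft-(\nabla_B\Phi)^\sharp\to0$ in $L^\infty_tL^2$. The formula for $\Sigma$ follows from Lemma \ref{calc}(c).

To compute $\nu^E$, let $G$ be a single Fourier mode of $\nabla_B\Phi$, with index $k\neq0$. Choose $\beta\in C_c^\infty(\R^3\setminus\{0\})$ equal to one on the range of $B^Tk$. If $A$ is as in \eqref{nuE}, Lemma \ref{calc}(b) for $\beta$ and for $A\beta$ gives
\[
A(D)G^\sharp=(A\beta)(\la D)G^\sharp+\cO(\delta)=\big(A(B^Tk)G\big)^\sharp+\cO(\delta).
\]
The Fourier series of $\nabla_B\Phi$ converges absolutely in $L^\infty_tL^2$, so we may sum over $k$. By Lemma \ref{calc}(c) and Parseval's identity, the limit in \eqref{nuE} is $\iint\varphi\sum_kA(B^Tk)|B^Tk|^2|\hat\Phi_k|^2$. Since $\hat R_k=-|B^Tk|^2\hat\Phi_k$ for $k\ne0$, this is \eqref{formula}. \qed

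\section{Flows driven by the defect measure: proof of Corollary \ref{cor}}
Fix $0\ne\zeta\in C_c^\infty(\R^3)$ and a small $\epsilon>0$. Primes denote derivatives in $\theta_1$. Let
\[
\phi=-\cos\theta_1-\tfrac14\cos2\theta_1,\qquad r=\phi''=\cos\theta_1+\cos2\theta_1,\qquad V_0^\la=\epsilon\zeta(x)\phi(x_1/\la).
\]
For small $\epsilon$ the data of the corollary satisfy (ID) and $\frac12\le\rl_0\le\frac32$. They have $\e_\la\le C\la$ with respect to
\[
u_0=Z_0=0,\qquad R_0=1+\alpha r,\qquad\alpha=\pm\epsilon\zeta(x).
\]
By Proposition \ref{exist} and \eqref{final}, on some interval $[0,T]$ we have $Z=0$ and $\ul\to u^\pm$ in $L^2_tL^2$, where $u^\pm$ comes from the smooth solution of \eqref{lim}.

We use the following observation twice. If $0\ne\psi\in C_c^\infty(\R^3)$, then $P\dive(\psi\,e_1\otimes e_1)\ne0$. Indeed, otherwise taking the curl would give $\partial_1\partial_2\psi=0$, and hence $\psi=0$.

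At $t=0$ we have $\Phi=\alpha\phi$ and $\Sigma=\frac58\epsilon^2\zeta^2e_1\otimes e_1$. Therefore
\[
\partial_tu^+(0)=\partial_tu^-(0)=P\dive\Sigma(0)\ne0 .
\]
Since $u^\pm(0)=0$, neither field solves the unforced Navier Stokes equations.

We now compute $\partial_t\Sigma$ at $t=0$. There $B=I$, $\partial_tB=0$, and the cell problem is one dimensional. With $q=\Phi+\frac12(\Phi')^2$ we have $q'=R\Phi'$, $U=U_1e_1$, $\kappa U_1''=(R^\gamma-q)'$ and $\partial_tR=-(RU_1)'$. Only the first diagonal entry of $\partial_t\Sigma$ can be nonzero, and
\[
\partial_t\Sigma_{11}=-2\av{\Phi\,\partial_tR}=2\av{qU_1'}=\frac2\kappa\big\langle(q-\av q)(R^\gamma-q)\big\rangle .
\]
The last mean is a smooth function of $\alpha$ near zero. Direct computation gives $\av{\phi r^2}=-\frac9{16}$, $\av{r(\phi')^2}=0$ and $\av{\phi(\phi')^2}=-\frac3{16}$. So its Taylor coefficient of order three is
\[
\frac{\gamma(\gamma-1)}2\av{\phi r^2}+\frac\gamma2\av{r(\phi')^2}-\av{\phi(\phi')^2}=\frac3{32}\big(2-3\gamma(\gamma-1)\big),
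\]
which is negative for $\gamma>3/2$. For small $\epsilon$, the function $\psi=\partial_t(\Sigma^+_{11}-\Sigma^-_{11})(0)$ is thus a nonzero element of $C_c^\infty(\R^3)$. Differentiating the first equation of \eqref{lim} in time,
\[
\partial_t^2(u^+-u^-)(0)=P\dive(\psi\,e_1\otimes e_1)\ne0 .
\]
Hence $u^+\ne u^-$. \qed

\end{document}
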